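\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\hol}{\mathfrak{hol}^\infty}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\title[Sectorial extension of infinitesimal CR-automorphisms]
{Sectorial extension of infinitesimal CR-automorphisms:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kossovskiy and Lamel stated that a smooth infinitesimal CR-automorphism of a
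real-analytic nonminimal hypersurface in $\C^2$, Levi-nondegenerate off its
complex locus, extends holomorphically to two sectorial domains and has an
asymptotic expansion there. We show that the second half of this statement is
false for every nonminimality order $m\ge2$.

We give a short proof of a corrected theorem, valid for all Levi-nonflat
hypersurfaces. The extension always exists, and the remainder estimates hold
with an extra factor $\exp(c|\arg w|/|w|^{m-1})$, in which the exponent $m-1$
is sharp. The proof compares Taylor coefficients in the tangency equation and
applies Gronwall's inequality. It also yields the analyticity and convergence
theorems for Fuchsian type hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Smooth CR-diffeomorphisms between real-analytic Levi-nondegenerate
hypersurfaces are analytic, by the work of Cartan \cite{Ca}, Chern and Moser
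\cite{CM}, Pinchuk and Lewy (see \cite{BER}). For a Levi-nonflat hypersurface
in $\C^2$ containing a complex curve, Ebenfelt \cite{E} proved analyticity when
the nonminimality order is $1$. Kossovskiy and Lamel \cite{KL1} showed that it
fails in general. As a substitute they proposed in \cite{KL} the property of
\emph{sectorial extendability}. Their main theorem asserts this property for
all smooth infinitesimal automorphisms, provided that the hypersurface is
Levi-nondegenerate off the complex curve.

The purpose of this paper is to give a simpler proof of that theorem, as far as
this is possible. \emph{It cannot be proved as stated, because it is false}:
Theorem~\ref{counter} below is an explicit counterexample. We prove the
extension part in full, replace the asymptotic part by a sharp estimate, and
determine exactly which vector fields satisfy the original conclusion. We are
not aware of an earlier record of the failure. All references to \cite{KL} are
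to the arXiv text of July 2015.

\subsection{The sectorial extension}

Throughout, $M\subset\C^2$ is a real-analytic Levi-nonflat hypersurface which
is nonminimal at $0$, that is, it contains a complex curve $X\ni0$. In normal
coordinates $(z,w)$, $w=u+iv$, we have $X=\{w=0\}$, and $M$ is given by
\begin{equation}\label{M}
v=u^m\psi(z,\bar z,u),\qquad \psi(z,0,u)=\psi(0,\bar z,u)=0,\quad
\psi(z,\bar z,0)\not\equiv0.
\end{equation}
The integer $m\ge1$ is the nonminimality order. We put
$M^\pm=M\cap\{\pm u>0\}$. The algebra $\hol(M,0)$ consists of the germs
$L=P\partial_z+Q\partial_w$ such that $P,Q$ are $C^\infty$ CR-functions on $M$
and $L+\bar L$ is tangent to $M$.

\begin{definition}[{\cite[Definitions 1.1 and 1.2]{KL}}]\label{def}
The field $L$ is \emph{sectorially extendable} if, in some coordinates with
$X=\{w=0\}$ and $\{z=0,\,v=0\}\subset M$, there are a disc $\Delta\ni0$ and
open sectors $S^\pm$ bisected by $\R^\pm$ such that
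\begin{itemize}
\item[(i)] $P$ and $Q$ extend holomorphically from $M^\pm$ to
$\Delta\times S^\pm$;
\item[(ii)] the two extensions of each coefficient have a common asymptotic
power series as $(z,w)\to0$ in $\Delta\times S^\pm$.
\end{itemize}
\end{definition}

Thus \cite[Theorem 1]{KL} says that every $L\in\hol(M,0)$ is sectorially
extendable if $M\setminus X$ is Levi-nondegenerate. To state the corrected
result, let $\Omega^\pm$ be the universal cover of a small punctured disc, with
points written as
\[
w=\pm re^{i\varphi},\qquad 0<r<\varepsilon,\quad\varphi\in\R .
\]
We lift $M^\pm$ to the sheet $|\varphi|<\pi/2$ of $\C\times\Omega^\pm$.

\begin{theorem}\label{main}
Let $M$ be given by \eqref{M}, let $f$ be a coefficient of some
$L\in\hol(M,0)$, and let $\sum f_n(z)w^n$ be the Taylor series of $f$ at $0$.
There are a disc $\Delta\ni0$ and constants $\varepsilon,c>0$ such that all
$f_n$ converge on $\Delta$, the restriction $f|_{M^\pm}$ extends to a
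holomorphic function $f^\pm$ on $\Delta\times\Omega^\pm$, and for every
$N\ge0$
\begin{equation}\label{est}
\Bigl|f^\pm(z,w)-\sum_{n<N}f_n(z)w^n\Bigr|
\le C_N\,r^N\exp\bigl(c|\varphi|\,r^{1-m}\bigr).
\end{equation}
\end{theorem}

No assumption is made on the Levi form of $M\setminus X$.

\begin{corollary}\label{cor}
Let $L\in\hol(M,0)$.
\begin{itemize}
\item[(a)] Condition {\rm(i)} holds, with sectors of any opening.
\item[(b)] The asymptotic expansion in {\rm(ii)} holds in every horn
$|\varphi|\le Cr^{m-1}$. For large $C$ the horns contain $M^\pm$. For $m=1$
they are sectors, so that $L$ is sectorially extendable.
\item[(c)] $L$ is sectorially extendable if and only if, for some $K\ge0$ and
$\delta>0$, the extensions $P^\pm,Q^\pm$ are $O(r^{-K})$ for
$|z|,r,|\varphi|\le\delta$.
\end{itemize}
\end{corollary}

The exponential factor in \eqref{est} cannot be removed.

\begin{theorem}\label{counter}
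For every $m\ge2$ there are a hypersurface \eqref{M}, with $M\setminus X$
Levi-nondegenerate, and a field $L\in\hol(M,0)$, flat along $X$, such that
\begin{equation}\label{bad}
P^+(0,w)=w^{-(2m-3)/4}\exp\bigl(-w^{-1/2}-iw^{1-m}\bigr).
\end{equation}
This field is not sectorially extendable, and \eqref{est} fails for it if
$r^{1-m}$ is replaced by $r^{-\sigma}$ with $\sigma<m-1$.
\end{theorem}

Kossovskiy, Lamel and Stolovitch \cite{KLS} later proved that a formal
equivalence has \emph{some} realization with sectorial asymptotics.
Theorem~\ref{counter} does not conflict with this, since the Taylor series of
our field is also realized by the zero field.

\subsection{Regularity in the Fuchsian type case}

Following \cite[Definitions 1.3 and 1.4]{KL}, consider hypersurfaces
\begin{equation}\label{fuchs}
\begin{gathered}
v=u^m\Bigl(\pm|z|^2+\sum_{k,l\ge2}h_{kl}(u)z^k\bar z^l\Bigr),\\
\ord h_{kl}\ge(l-1)(m-1)\quad\text{for }2\le k\le l\le4,\ (k,l)\ne(4,4).
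\end{gathered}
\end{equation}
We say that $M$ is of \emph{Fuchsian type} at $0$ if there are a hypersurface
$M'$ of this form and a holomorphic map $\Phi\colon(\C^2,0)\to(\C^2,0)$ with
$\Phi(M')\subset M$ such that, in suitable coordinates in the source and the
target, $M'$ has complex locus $\{w=0\}$ and $\Phi(z,w)=(zw^\mu,w^\nu)$ for
some integers $\mu\ge0$, $\nu\ge1$. The case $\mu=0$, $\nu=1$ is that in which
$M$ itself has the form \eqref{fuchs}. Our argument recovers
\cite[Theorems 2 and 4]{KL}.

\begin{theorem}\label{fuchsthm}
If $M$ is of Fuchsian type at $0$, then every formal infinitesimal automorphism
of $(M,0)$ converges, and every $L\in\hol(M,0)$ extends holomorphically to a
neighborhood of $0$.
\end{theorem}

For general mappings, under a stronger Fuchsian condition, see \cite{EKL}.

\subsection{Principal method}

As in \cite{KL}, we reduce $L$ to finitely many functions of $w$ which solve a
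meromorphic linear system. There the system comes from a singular second order
ODE attached to $M$ in special coordinates, and from the jet prolongation of
$L$. Its solutions are then studied by the asymptotic theory of irregular
singularities.

We use none of these tools. We read the system off the tangency equation, with
the weights of Chern and Moser \cite{CM}, in the form $w^my'=A(w)y$.
Gronwall's inequality on circles $|w|=r$ then gives \eqref{est}. Singular
complete systems built on the operator $u^m\partial_u$ go back to Ebenfelt
\cite{E}, and were used for finite jet determination in \cite{ELZ,LM}. Our
counterexample is a pull-back of the sphere by a map with an essential
singularity, a device taken from \cite{KS,KL1}. The proof of
Corollary~\ref{cor}(c) adapts an idea of Fruchard and Zhang \cite{FZ}.

\section{Preliminaries}

\subsection{Nonminimal real hypersurfaces}\label{ss:normal}

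Solving \eqref{M} for $w$ gives an equation $w=\rho(z,\bar z,\bar w)$, where
\begin{equation}\label{rho}
\rho(z,\chi,\tau)=\tau+\tau^m\sum_{k,l\ge1}c_{kl}(\tau)z^k\chi^l .
\end{equation}
The origin is called \emph{generic} if $c_{11}(0)=2i\psi_{z\bar z}(0)\neq0$.
This means that the Levi determinant is $u^m$ times a nonvanishing function.
The order $m$ is the same at all points of $X$, and generic points are dense in
$X$; see \cite[Section 2.1]{EKL}.

Normal coordinates at a nearby point $(a,0)\in X$ can be written down. Put
$\gamma(t)=t+it^m\psi(a,\bar a,t)$ and define $w'$ by
$w=\rho(z,\bar a,\bar\gamma(w'))$. In the coordinates $(z-a,w')$, the real
$w'$-axis is the curve $(a,\gamma(t))$ in $M$, and the Segre varieties of its
points are the lines $w'=t$. Hence these coordinates are normal. For small
$a,z,w$, the passage from $w$ to $w'$ and its inverse have the form
\begin{equation}\label{subst}
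w\longmapsto w\bigl(1+w^{m-1}h(z,w)\bigr),\qquad
h\text{ holomorphic},\quad |h|\le\tfrac12 .
\end{equation}
So does $w\mapsto\bar\rho(\chi,z,w)$, for each small $\chi$.

\subsection{The tangency equation}

We call $L=P\partial_z+Q\partial_w$ a \emph{symmetry} of $M$ if
\begin{equation}\label{T}
Q(z,\rho)-\rho_zP(z,\rho)=\rho_\chi P^*(\chi,\tau)+\rho_\tau Q^*(\chi,\tau),
\qquad\rho=\rho(z,\chi,\tau),
\end{equation}
for some $P^*,Q^*$. The equation says that
$L+P^*\partial_\chi+Q^*\partial_\tau$ is tangent to the complexification
$\{w=\rho(z,\chi,\tau)\}$ of $M$. A holomorphic or formal infinitesimal
automorphism is a symmetry, with $P^*=\bar P$ and $Q^*=\bar Q$.

We write $P=\sum P_j(w)z^j$, $Q=\sum Q_j(w)z^j$ and read \eqref{T} as an
identity of power series in $z,\chi$. The coefficients may be holomorphic
functions on a domain in $\Omega^\pm$, or formal Laurent series.

\subsection{Classical facts}

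We use the following standard results.
\begin{itemize}
\item[(F1)] A smooth infinitesimal automorphism of a real-analytic hypersurface
extends holomorphically near every Levi-nondegenerate point. Indeed, its lift
to the Cartan bundle \cite{Ca,CM} commutes with a real-analytic frame, and is
therefore real-analytic.
\item[(F2)] The Taylor series of a smooth CR-function at a point of $M$ is the
restriction of a unique formal power series in the holomorphic coordinates
\cite[Chapter I]{BER}.
\item[(F3)] The support of a smooth CR-function is invariant under the flows of
sections of the complex tangent bundle \cite[Chapter III]{BCH}.
\item[(F4)] If $A$ is holomorphic at $0$, every formal power series solution of
$wy'=A(w)y$ converges \cite[\S5]{W}. Multiplying by a power of $w$ extends this
to formal Laurent series.
\end{itemize}

\section{Analytic continuation of infinitesimal automorphisms}

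\subsection{A complete system at generic points}

Fix an integer $s$ with $1\le s\le m$. Only $s=m$ is needed for
Theorem~\ref{main}; the case $s=1$ is used in Section~\ref{sec:fuchs}. Define
$\theta$ by
\begin{equation}\label{theta}
\rho(z,\tau^{s-m}\xi,\tau)=\tau+\tau^s\theta,\qquad
\theta=\sum_{k,l\ge1}\theta_{kl}(\tau)z^k\xi^l,
\end{equation}
so that $\theta_{kl}=\tau^{(s-m)(l-1)}c_{kl}$. Let $J$ be the set of pairs
$(k,l)\ne(4,4)$ with $1\le k,l\le4$. Given $L$, put
\[
q_{j,n}=w^{sn}Q_j^{(n)}\quad(\text{weight }j+2n),\qquad
p_{j,n}=w^{s(n+1)}P_j^{(n)}\quad(\text{weight }j+2n+1).
\]
Let $y$ be the column of all $p_{j,n},q_{j,n}$ with $j\le3$ and weight at most
$4$.

\begin{proposition}\label{system}
Suppose that the origin is generic and that $\theta_{kl}$ is holomorphic at $0$
for $(k,l)\in J$; the latter is automatic if $s=m$. Then there are matrices
$A(w)$ and $B(z,w)$, holomorphic near the origin, such that every symmetry
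satisfies
\begin{equation}\label{sys}
w^sy'=A(w)\,y,\qquad w^m\binom PQ=B(z,w)\,y(w).
\end{equation}
\end{proposition}

\begin{proof}
Substitute $\chi=\tau^{s-m}\xi$ in \eqref{T} and write $w$ for $\tau$. By the
chain rule, the right side becomes a combination of the $\xi$- and
$w$-derivatives of $w+w^s\theta$. Thus
\begin{equation}\label{T2}
Q(z,w+w^s\theta)-w^s\theta_zP(z,w+w^s\theta)
=\theta_\xi\,\alpha+\bigl(1+(w^s\theta)_w\bigr)\beta
\end{equation}
for some series $\alpha=\sum\alpha_l(w)\xi^l$ and $\beta=\sum\beta_l(w)\xi^l$.
By Taylor's formula, the left side equals
\[
\sum_{j,n\ge0}\frac{z^j\theta^n}{n!}\,\bigl(q_{j,n}-\theta_z\,p_{j,n}\bigr).
\]

Let $V_d$ be the span, over the functions holomorphic at $w=0$, of the
$p_{j,n},q_{j,n}$ with $j\le3$ and weight at most $d$. Put $D=w^s\partial_w$.
Then $Dq_{j,n}=q_{j,n+1}+sn\,w^{s-1}q_{j,n}$, and similarly for $p_{j,n}$. In
particular $DV_d\subset V_{d+2}$.

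Compare the coefficients of $z^k\xi^l$ in \eqref{T2} for $0\le k,l\le3$. They
involve only indices $j\le3$, and only the coefficients of $\theta$ indexed by
$J$. We have $\theta=\lambda z\xi+(\text{terms of degree}\ge3)$, where
$\lambda=c_{11}$ does not vanish at $0$. Hence the coefficient on the left is
\[
\frac{\lambda^l}{l!}\bigl(q_{k-l,l}-l\,p_{k-l+1,l-1}\bigr)
\quad\text{modulo }V_{k+l-1},
\]
symbols with a negative index being zero.

For $k=0$ the coefficient on the right is $\beta_l$, so $\beta_l\in V_l$. For
$k\ge1$ it is a combination of $\alpha_0,\dots,\alpha_l$ and
$\beta_0,\dots,\beta_l$, and for $k=1$ it contains $\alpha_l$ with the factor
$\lambda$. Induction on $l$ gives $\alpha_l\in V_{l+1}$. For $k=2,3$ the
coefficient on the right therefore lies in $V_{l+1}\subset V_{k+l-1}$, and we
obtain
\[
\begin{array}{llll}
q_{2,0}\in V_1,& q_{1,1}-p_{2,0}\in V_2,& q_{0,2}-2p_{1,1}\in V_3,&
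p_{0,2}\in V_4,\\[2pt]
q_{3,0}\in V_2,& q_{2,1}-p_{3,0}\in V_3,& q_{1,2}-2p_{2,1}\in V_4,&
q_{0,3}-3p_{1,2}\in V_5 .
\end{array}
\]
Using these relations and their images under $D$ and $D^2$, we find
\begin{align*}
p_{0,2},\quad q_{3,1},\quad q_{1,2}-p_{2,1},\quad q_{1,2}-2p_{2,1}&\in V_4,\\
q_{2,2},\quad q_{2,2}-p_{3,1},\quad q_{0,3}-2p_{1,2},\quad
q_{0,3}-3p_{1,2}&\in V_5 .
\end{align*}
The first line shows that all four generators of weight $5$ lie in $V_4$. The
second shows that all four generators of weight $6$ lie in $V_5$. Hence
$DV_4\subset V_6=V_4$, which is the first equation in \eqref{sys}.

Next write $\theta=\theta_1(z,w)\xi+\theta_2(z,w)\xi^2+\cdots$. The functions
$\theta_1$ and $w^{m-s}\theta_2$ are holomorphic near the origin, and
$\partial_z\theta_1(0,0)\ne0$. The coefficients of $\xi^0$ and $\xi^1$ in
\eqref{T2} read
\begin{align*}
Q&=\theta_1\alpha_0+\beta_0,\\
w^s(\partial_z\theta_1)P&=\theta_1DQ-2\theta_2\alpha_0-\theta_1\alpha_1
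-(w^s\theta_1)_w\beta_0-\beta_1 .
\end{align*}
Since $\alpha_0,\alpha_1,\beta_0,\beta_1,D\alpha_0,D\beta_0\in V_4$, this gives
the second equation. All the eliminations depend only on $\theta$, so $A$ and
$B$ do not depend on $L$.
\end{proof}

\subsection{Extension along circles}

Write $\Omega=\Omega^+$. For a closed disc $\Delta$, let $\A(\Delta)$ be the
class of holomorphic functions on $\Delta\times\Omega$ which satisfy
\eqref{est}, for some $\varepsilon,c$ and some \emph{Laurent} series
$\sum_{n\ge n_0}f_n(z)w^n$ with coefficients holomorphic on $\Delta$.

This class is stable under addition, and under multiplication by $1/w$ or by a
function holomorphic near $\Delta\times\{0\}$. It is also stable under the
substitutions \eqref{subst}. Indeed, these change $r$ by a bounded factor and
$\varphi$ by $O(r^{m-1})$, so they affect only the constants in \eqref{est}.

\begin{lemma}\label{gronwall}
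Let $A$ be holomorphic for $|w|\le\varepsilon$, and let
$y\in C^\infty[0,\varepsilon]$ solve $w^my'=A(w)y$. Then $y$ extends to
$\Omega$, and its entries satisfy \eqref{est} with their Taylor series.
\end{lemma}

\begin{proof}
The extension exists because the system is linear and $\Omega$ is simply
connected. Let $T$ be the Taylor polynomial of $y$ of degree less than $N$, and
put $R=y-T$. Then $w^mR'-AR=AT-w^mT'$. The left side is $O(w^N)$ on the
positive axis and the right side is holomorphic at $0$. Hence both are bounded
by $Cr^N$ on all of $\Omega$. With $c=\max(1,\sup\|A\|)$ we get
\[
|\partial_\varphi R|=r|R'|\le c\,r^{1-m}\bigl(|R|+Cr^N\bigr).
\]
By Gronwall's inequality,
$|R(re^{i\varphi})|\le\bigl(|R(r)|+Cr^N\bigr)\exp(c|\varphi|r^{1-m})$.
Finally, $R(r)=O(r^N)$.
\end{proof}

\subsection{Proof of the extension theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $w$ by $-w$ exchanges $M^+$ and $M^-$, so we consider only $M^+$.

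It suffices to extend $P$ and $Q$ to functions of class $\A(\Delta)$ for some
disc $\Delta$ centered at $0$. Indeed, $\varphi=O(r^{m-1})$ on $M^+$, so
\eqref{est} gives $f-\sum_{n<N}f_n(z)w^n=O(u^N)$ there. As $f$ is smooth up to
$X$, the Laurent series has no negative powers and is the Taylor series of $f$.

\smallskip
\noindent\textbf{Step 1: generic points.}
If the origin is generic, then $M^+$ is Levi-nondegenerate near $0$. By (F1),
$L$ is holomorphic near $M^+$. Thus Proposition~\ref{system} applies, with
$s=m$, near an interval $0<w\le\varepsilon$. Since $\psi(z,0,u)=0$, we have
\[
j!\,P_j(u)=\partial_z^j\bigl[P\bigl(z,u+iu^m\psi(z,\bar z,u)\bigr)\bigr]
\Big|_{z=\bar z=0},
\]
and likewise for $Q_j$. Hence $y$ is smooth up to $u=0$. By
Lemma~\ref{gronwall}, the entries of $w^{-m}By$ belong to $\A(\Delta)$. By
\eqref{sys} they agree with $P,Q$ near $\{0\}\times(0,\varepsilon)$, and
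therefore on the connected set $M^+$.

\smallskip
\noindent\textbf{Step 2: other points.}
Fix a small disc $\Delta$ centered at $0$, and a generic point $(a,0)$ with $a$
in its interior. Apply Step 1 in the coordinates of Section~\ref{ss:normal} and
change back by \eqref{subst}. This extends $P,Q$ to functions in $\A(\Delta')$,
for a disc $\Delta'\subset\Delta$ centered at $a$. For $z,\bar\chi\in\Delta'$
the conjugate of \eqref{T}, with $\bar\rho=\bar\rho(\chi,z,w)$, reads
\begin{equation}\label{refl}
Q+\kappa_\chi P=H_\chi,\qquad
\kappa_\chi=\frac{\bar\rho_z}{\bar\rho_w},\quad
H_\chi=\frac{\bar Q(\chi,\bar\rho)-\bar\rho_\chi\bar P(\chi,\bar\rho)}
{\bar\rho_w}.
\end{equation}
For fixed $\chi$, the function $H_\chi(z,w)$ depends on $z$ only through
$\bar\rho$ and its derivatives. It therefore belongs to $\A(\Delta)$, for the
\emph{large} disc $\Delta$.

A segment in $\Delta$ lifts to a complex-tangential curve in $M$ along which
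$|\dot u|\le C|u|$. So every point of $M^+$ over $\Delta$, with $u$ small, is
joined within $M^+$ to a point over $a$ by such a curve. By (F3), the identity
\eqref{refl} holds on $M^+$ over all of $\Delta$.

If $\kappa_\chi$ were independent of $\chi$, it would equal $\kappa_0=0$, and
$M$ would be Levi-flat. Subtracting two instances of \eqref{refl}, we thus get
\[
gP=H\quad\text{on }M^+,\qquad H\in\A(\Delta),
\]
where $g\not\equiv0$ is holomorphic near the origin. Write $g=w^kg_0$ with
$g_0(z,0)\not\equiv0$. Choose a closed disc $\Delta_0\subset\Delta$ centered at
$0$ such that $g_0(z,0)\ne0$ on $\Delta_0\setminus\{0\}$. By the Weierstrass
preparation theorem, for small $\varepsilon$ the zeros of $g$ in
$\Delta_0\times\Omega$ form finitely many disjoint graphs $z=\zeta(w)$,
$w\in\Omega$.

Each graph meets $M^+$, because on it $v-u^m\psi$ passes from $-r$ to $r$ as
$\varphi$ goes from $-\pi/2$ to $\pi/2$. At an intersection point, (F2) shows
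that $g$ divides $H$ as a formal power series. Hence $H$ vanishes along the
graph at least to the same order as $g$. It follows that $H/g$ is a holomorphic
extension of $P$ to $\Delta_0\times\Omega$.

Near $\partial\Delta_0\times\{0\}$ the function $1/g_0$ is holomorphic.
Cauchy's integral formula in $z$, taken over $\partial\Delta_0$, therefore
shows that $H/g$ is of class $\A$ over any smaller disc. By \eqref{refl}, $Q$
has such an extension too.
\end{proof}

\begin{remark}
Step 2 is needed even under the hypothesis of \cite[Theorem 1]{KL}. The
hypersurface $v=u^2(|z|^4+u^2|z|^2)$ is Levi-nondegenerate off $X$ near $0$,
but the origin is not generic.
\end{remark}

\subsection{Sectorial extendability}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (a) and (b) are immediate from Theorem~\ref{main}.

Suppose that $L$ is sectorially extendable in coordinates $(z^*,w^*)$. Then
$w^*=wU(z,w)$ with $U(0)\ne0$, and $U(0)$ is real because
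$T_0M=\{\im w=0\}=\{\im w^*=0\}$. So the two domains of Definition~\ref{def}
contain the regions $|z|,r,|\varphi|\le\delta$ for small $\delta$. There the
extensions of $L$ agree with those of Theorem~\ref{main}, by the identity
theorem. By (ii) they are bounded near the origin.

Conversely, let $f^\pm=O(r^{-K})$ for $|z|,r,|\varphi|\le\delta<1$, and let
$R_N$ be the remainder in \eqref{est}. For fixed $z$, the function
\[
\log|R_N|-\bigl(N-(N+K)|\varphi|/\delta\bigr)\log r
\]
is subharmonic in $(\log r,\varphi)$ on each of the half-strips
$0\le\pm\varphi\le\delta$, $r\le\delta$. It grows at most linearly, and it is
bounded above on the boundary, uniformly in $z$. By the
Phragm\'en--Lindel\"of principle the same bound holds inside. Hence
$R_N=O(r^{(N-K)/2})$ for $|\varphi|\le\delta/2$. Applying this to $R_{N'}$ with
$N'\ge2N+K$, we get $R_N=O(r^N)$ in that sector, which gives (ii).
\end{proof}

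\section{A field which is not sectorially extendable}

\begin{proof}[Proof of Theorem~\ref{counter}]
For $\re w>0$, with principal values of the powers, put
\[
W=-\exp(2w^{-1/2}),\qquad Z=z\,g(w),\qquad
g=w^{(2m-3)/4}\exp\bigl(w^{-1/2}+iw^{1-m}\bigr).
\]
The map $(z,w)\mapsto(Z,W)$ is locally biholomorphic. It pulls the equation
$\im W=|Z|^2$ back to
\begin{equation}\label{pull}
\sin\bigl(-2\im w^{-1/2}\bigr)=|z|^2|w|^{m-3/2}\exp\bigl(-2\im w^{1-m}\bigr).
\end{equation}
Set $v=u^mt$, so that $w=u(1+ix)$ with $x=u^{m-1}t$. Then
\[
-2\im w^{-1/2}=u^{m-3/2}\,t\,k_1(x),\qquad -2\im w^{1-m}=t\,k_2(x),
\]
where $k_1,k_2$ are real-analytic near $0$ and $k_1(0)=1$. Let $S$ be the
entire function with $\sin b=b\,S(b^2)$. After division by $u^{m-3/2}$,
equation \eqref{pull} becomes
\[
t\,k_1(x)\,S\bigl(u^{2m-3}t^2k_1(x)^2\bigr)\,(1+x^2)^{-(2m-3)/4}\,
e^{-tk_2(x)}=|z|^2 .
\]
Only nonnegative integer powers of $u$ remain. The left side is thus
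real-analytic in a full neighborhood of $(t,u)=(0,0)$, and it equals
$t+O(t^2)$. The implicit function theorem gives a real-analytic solution
$t=\psi=|z|^2+O(|z|^4)$, which is a function of $|z|^2$ and $u$.

Let $M=\{v=u^m\psi\}$. This hypersurface has the form \eqref{M} and the origin
is generic, so $M\setminus X$ is Levi-nondegenerate near $0$. The function
$\im W-|Z|^2$ is a defining function for $M^+$.

On $M^+$ define $L=P\partial_z+Q\partial_w$ by
\[
Q=2iz\,w^{(2m+3)/4}\exp\bigl(-w^{-1/2}+iw^{1-m}\bigr),\qquad
P=\frac1g-\frac{zg'}{g}\,Q .
\]
Then $LZ=1$ and $LW=2iZ$. Hence $L(\im W-|Z|^2)=Z-\bar Z$ is purely imaginary,
and $L+\bar L$ is tangent to $M^+$.

Every derivative of $P$ or $Q$ is a finite linear combination of terms
\[
z^jw^\sigma\exp(-w^{-1/2}\pm iw^{1-m}),\qquad\sigma\in\R .
\]
On $M^+$, near $0$, the function $\im w^{1-m}=-tk_2(x)/2$ is bounded and
$\re w^{-1/2}\ge\frac12u^{-1/2}$. So all these terms are $O(u^N)$ for every
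$N$. Extending $L$ by zero to $u\le0$, we obtain an element of $\hol(M,0)$
which is flat along $X$.

Formula \eqref{bad} holds because $P(0,w)=1/g(w)$. On each ray with
$-\pi/(m-1)<\varphi<0$ it gives
\[
\log|P^+(0,re^{i\varphi})|=r^{1-m}\sin\bigl((m-1)|\varphi|\bigr)+O(r^{-1/2}),
\qquad r\to0 .
\]
Since $m-1>1/2$, the first term dominates. By Corollary~\ref{cor}(c), $L$ is
not sectorially extendable, and the last assertion follows as well.
\end{proof}

\begin{remark}
The error in \cite{KL} lies in Proposition 3.4. Its proof uses that an
exponential solution which is flat along $\R^+$ stays flat in a small sector
around $\R^+$. This fails when an oscillating term has higher degree than the
decaying one. For example, $y=\exp(-1/w-i/w^2)$ solves $w^3y'=(w+2i)y$ and is
flat along $\R^+$, but it is unbounded in every such sector.
\end{remark}

\section{Fuchsian type hypersurfaces}\label{sec:fuchs}

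\subsection{The Fuchsian condition}

\begin{lemma}\label{s1}
A hypersurface \eqref{fuchs} satisfies the hypotheses of
Proposition~\ref{system} with $s=1$.
\end{lemma}

\begin{proof}
The origin is generic. Write the equation as
$v=F=\sum F_{kl}(u)z^k\bar z^l$. Since $h_{lk}=\bar h_{kl}$, condition
\eqref{fuchs} gives $\ord F_{kl}\ge1+l(m-1)$ for all $(k,l)\in J$. The identity
$\rho-\tau=2iF(z,\chi,(\rho+\tau)/2)$ becomes
\[
\theta=2i\sum_{k,l\ge1}\tau^{-1-l(m-1)}F_{kl}\bigl(\tau(1+\theta/2)\bigr)
z^k\xi^l .
\]
The coefficient of $z^k\xi^l$ on the right involves only the $F_{k'l'}$ with
$k'\le k$, $l'\le l$, and the $\theta_{k'l'}$ with $k'<k$, $l'<l$. By
induction, $\theta_{kl}$ is holomorphic for $(k,l)\in J$.
\end{proof}

\subsection{Convergence and analyticity}

\begin{proof}[Proof of Theorem~\ref{fuchsthm}]
Let $M'$ and $\Phi$ be as in the definition, and let $(z',w')$ be coordinates
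in which $M'$ has the form \eqref{fuchs}. The matrix $(d\Phi)^{-1}$ is
holomorphic except for a possible pole along $w'=0$. The map
$\Phi\times\bar\Phi$ sends the complexification of $M'$ into that of $M$. Hence
symmetries of $M$ pull back to symmetries of $M'$. To these we apply
\eqref{sys} with $s=1$, as Lemma~\ref{s1} allows.

Let $\hat L$ be a formal infinitesimal automorphism of $M$. The vector $y$
attached to its pull-back is a formal Laurent solution of a system with $s=1$,
so it converges by (F4). By \eqref{sys} the pull-back is meromorphic.
Consequently, for each coefficient $\hat f$ of $\hat L$, the power series
$\hat f\circ\Phi$ converges. In the coordinates in which $\Phi$ is monomial,
$\hat f=\sum a_{jn}z^jw^n$ becomes $\sum a_{jn}z^jw^{\mu j+\nu n}$. These
monomials are distinct, so $|a_{jn}|\le C^{1+j+n}$, and $\hat L$ converges.

Now let $L\in\hol(M,0)$. Its Taylor series converges by what we have just
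proved. After subtracting the sum, we may assume that the series is zero, and
we must show that $L=0$. Let $L^\pm$ be the extensions given by
Theorem~\ref{main}. By the identity theorem they satisfy \eqref{T} on all
sheets of $\Delta\times\Omega^\pm$. By \eqref{est} and Cauchy's estimates on
discs of radius $r^m/2$, all their derivatives are $O(r^N)$ along $\varphi=0$,
for every $N$.

For small real $w'\ne0$, the point $\Phi(0,w')$ is a Levi-nondegenerate point
of $M$, so it does not lie on $X$. We can therefore write
$\pm w\circ\Phi(0,w')=\omega^k$, where $k\ge1$ and $\omega=\omega(w')$ is a
local coordinate at $0$. The pull-back of $L^\pm$ is then defined near the
universal cover of a punctured disc in $\{z'=0\}$, with $\varphi=k\arg\omega$.

Along the ray $\omega=t>0$, the corresponding vector $y$ is $O(t^N)$ for every
$N$. On the other hand, \eqref{sys} gives $|dy/dt|\le C|y|/t$, so a nonzero
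solution is bounded below by a positive multiple of $t^C$. Hence $y=0$. The
second equation in \eqref{sys} now gives $L^\pm=0$, and so $L=0$.
\end{proof}

\end{document}
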